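\documentclass[10pt]{amsart}

\usepackage{amssymb}

\newcommand{\bo}{\partial}
\newcommand{\dz}{{\mathbb Z}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\nin}{\noindent}
\newcommand{\pr}{\noindent{\bf Proof. }}
\newcommand{\ra}{\rightarrow}
\newcommand{\rp}{{\mathbb R}{\mathbb P}}
\newcommand{\thom}{\text{\tt Hom}\,}
\newcommand{\wti}{\widetilde}
\newcommand{\zz}{{{\mathbb Z}_2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}  [thm]{Definition}
\newtheorem{lm}  [thm]{Lemma}
\newtheorem{crl} [thm]{Corollary}
\newtheorem{rem} [thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{A parity proof of the Lov\'asz Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The graph multihomomorphisms from an odd cycle $C_{2r+1}$ to a graph
$G$ are the cells of a complex $\thom(C_{2r+1},G)$. Babson and Kozlov
proved the conjecture of Lov\'asz that
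\begin{quote}
{\it $k$-connectivity of $\thom(C_{2r+1},G)$ forces $\chi(G)\geq k+4$.}
\end{quote}

We prove this by a count modulo 2. A cochain, defined for a single
edge by a one-line formula, is summed over all edges of the cycle.
Since their number is odd, reflecting the cycle changes the value of
the sum on every $0$-cell. In dimension $n-2$, where $n$ is the number
of colors, the sum counts the vertices carrying a given list, so the
reflection does not change it. No homotopies, mapping degrees,
characteristic classes, or theorems of Borsuk-Ulam type are invoked.
The Stiefel-Whitney form of the theorem follows from the same cochain.
\end{abstract}

\maketitle

\section{Introduction}

A reflection of an odd cycle flips one edge and fixes one vertex. The
known short proofs of the Lov\'asz Conjecture produce an obstruction
at the flipped edge, and then transport it along the cycle. The idea
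of this paper is to add up the contributions of all the edges instead.
There is then nothing left to transport.

\subsection{Colorings and $\thom$ complexes.} $\,$ \vspace{5pt}

Our graphs are undirected. We set $[n]:=\{1,\dots,n\}$, and write
$K_n$ for the complete graph on $[n]$. An $n$-coloring of $G$ is
a graph homomorphism $G\ra K_n$, and $\chi(G)$ is the least $n$ for
which there is one. The cycle $C_{2r+1}$ has the vertex set
$\dz_{2r+1}$, with $v$ adjacent to $v\pm 1$.

\begin{df}
Let $T$ and $G$ be graphs, with $T$ finite. A cell $\eta$ of the
polyhedral complex $\thom(T,G)$ assigns a nonempty finite {\bf list}
$\eta(v)\subseteq V(G)$ to each $v\in V(T)$, so that
$\eta(v)\times\eta(w)\subseteq E(G)$ whenever $(v,w)\in E(T)$. The
cell is the direct product of the simplices spanned by its lists, and
its faces are obtained by passing to sublists.
\end{df}

\nin Thus $\dim\eta=\sum_v(|\eta(v)|-1)$. For example, the cells of
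$\thom(K_2,K_n)$ are the pairs $(A,B)$ of disjoint nonempty subsets
of~$[n]$.

\subsection{The Lov\'asz Conjecture and its earlier proofs.}
$\,$ \vspace{5pt}

In his solution of the Kneser problem, Lov\'asz \cite{Lo} showed, in
a different language, that $\chi(G)\geq k+3$ when $\thom(K_2,G)$ is
$k$-connected. He later conjectured the following analog for odd
cycles. As usual, $(-1)$-connected means nonempty.

\begin{thm} \label{loconj}
{\bf (Lov\'asz Conjecture)} {\rm (Babson and Kozlov, \cite{BK}).}
Let $r\geq 1$ and $k\geq -1$ be integers. Every graph $G$ for which
$\thom(C_{2r+1},G)$ is $k$-connected satisfies $\chi(G)\geq k+4$.
\end{thm}

The proof in \cite{BK} consists of spectral sequence computations,
and it treats odd and even $k$ separately. \v Zivaljevi\'c \cite{Z1}
settled odd $k$ by parallel transport of $\thom$ complexes along the
cycle. Schultz \cite{S1} gave the first short proof for all $k$, using
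Poincar\'e duality for a quotient of a product of spheres. The two
simplest proofs known to us are the following.\footnote{The preprint
\cite{Da} proposes another short argument. Its proof of Theorem~9
needs a proper face of a cell to use fewer colors than the cell does.
This fails for the cell $(\{1\},\{2,3\},\{1\},\{2\},\{3\})$ of
$\thom(C_5,K_3)$.}

\begin{itemize}
\item Schultz \cite[Section 3]{S2} uses a composition product of
$\thom$ complexes, and a path in $\thom(K_2,C_{2r+1})$, to deform the
restriction to the flipped edge, which is an odd map, into an even
map. He then identifies $\thom(K_2,K_n)$ with the antipodal sphere,
and applies Borsuk's theorem that odd maps have odd degree.
\item Kozlov \cite{K1} uses $\thom(K_2,K_n)/\zz\cong\rp^{n-2}$ to
represent a power of the Stiefel-Whitney class by means of $A_r$,
where $A_v$ is the $(n-2)$-cochain indicating that $\eta(v)=[n-1]$. He
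then constructs cochains with coboundaries $A_{v-1}+A_{v+1}$, which
allow him to pass from $A_r$ to~$A_0$.
\end{itemize}

Each of these has a transport step along the cycle, and each relies
on the equivariant topology of the sphere. In the proof below the
transport step is absent, and the topology of the sphere is replaced
by one telescoping sum. From topology we need only cellular homology,
and the fact that a $k$-connected complex has no reduced homology up
to dimension~$k$. If one grants the facts about the sphere which are
used in \cite{K1}, then even the telescoping sum can be dropped, see
Remark~\ref{rem:short}.

Several ingredients are borrowed. The reflection is the one used in
\cite{BK}, and the cochains $A_v$ come from \cite{K1}. The chains
$c_d$ in subsection~\ref{ss2.2} are a classical device, see \cite{Wa}
and the generalized spheres of \cite{HSSZ}. Formula~\eqref{eq:alpha}
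is a modification of Ky Fan's count of alternating simplices
\cite{Fan}; the relation of such counts to Stiefel-Whitney classes is
explained in \cite{Z2}. What we believe to be new is the summation over
all edges, together with a choice of the count for which the sum is
symmetric in dimension $n-2$. Its prototype is the winding number of
a $3$-coloring, which settles the case $k=0$, see
\cite[subsection 2.2]{BK}.

\subsection{Plan of the paper.} $\,$ \vspace{5pt}

In Section 2, we list three properties of a cochain, and deduce
Theorem~\ref{loconj} from them. In Section 3, we write this cochain
down, which completes the proof. In Section 4, we recover the sharper
statement about Stiefel-Whitney classes.

\section{The reduction of the conjecture to a cochain.}

\subsection{Chains and involutions.} $\,$ \vspace{5pt}

All chains are cellular, with coefficients in $\zz$. The boundary
$\bo\eta$ is the sum of all cells obtained from $\eta$ by deleting one
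element from a list with at least two elements. By a {\it cochain} we
mean a $\zz$-valued function on the cells of all dimensions, extended
linearly to chains.

We shall use four chain maps. The involutions
\[
(\gamma\eta)(v):=\eta(-v),\qquad \tau(A,B):=(B,A)
\]
act on $\thom(C_{2r+1},G)$, resp.\ on $\thom(K_2,K_n)$. A coloring
$\phi:G\ra K_n$ induces the map $\phi_*$ from chains of
$\thom(C_{2r+1},G)$ to chains of $\thom(C_{2r+1},K_n)$, and a vertex
$v\in\dz_{2r+1}$ gives the map $\pi_v$ from chains of
$\thom(C_{2r+1},K_n)$ to chains of $\thom(K_2,K_n)$:
\[
(\phi_*\eta)(w):=\phi(\eta(w)),\qquad
\pi_v\eta:=(\eta(v),\eta(v+1)).
\]
In both formulas the result is read as $0$ if its dimension is less
than $\dim\eta$. All four maps commute with $\bo$, as they are induced
by cellular maps: permutations of factors, a product of simplicial
maps, and a projection onto two factors. Directly from the definitions,
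\begin{equation}\label{eq:equiv}
\phi_*\gamma=\gamma\phi_*,\qquad \pi_v\gamma=\tau\pi_{-v-1}.
\end{equation}

\subsection{A cochain as the obstruction to colorings.}
$\,$ \vspace{5pt} \label{ss2.2}

The following statement is proved in Section~\ref{sect3}.

\begin{thm}\label{thm:f}
For all $r\geq 1$ and $n\geq 2$, there is a cochain $f$ on
$\thom(C_{2r+1},K_n)$, such that every cell $\eta$ satisfies
\begin{enumerate}
\item[(a)] $f(\eta+\gamma\eta)=1$, if $\dim\eta=0$;
\item[(b)] $f(\eta+\gamma\eta)=f(\bo\eta)$, if $\dim\eta\geq 1$;
\item[(c)] $f(\eta+\gamma\eta)=0$, if $\dim\eta=n-2$.
\end{enumerate}
\end{thm}

\nin{\bf Proof of Theorem~\ref{loconj} (Lov\'asz Conjecture).}

\nin The complex $X=\thom(C_{2r+1},G)$ is nonempty, and
$\wti H_d(X;\zz)=0$ for $0\leq d\leq k$, by the Hurewicz theorem
\cite[Theorem 4.32]{Hat} and universal coefficients. Starting with any
$0$-cell $c_0$, we can therefore choose $d$-chains $c_d$ of $X$ with
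\[
\bo c_d=c_{d-1}+\gamma c_{d-1},\qquad\text{for } 1\leq d\leq k+1.
\]
Indeed, at each step the right hand side is a reduced cycle: for
$d=1$ it is a sum of two $0$-cells, and for $d\geq 2$ its boundary is
$(1+\gamma)^2c_{d-2}=0$.

Suppose that $\phi:G\ra K_n$ is a coloring with $n=k+3$, and set
$b_d:=\phi_*c_d$. By~(b),
\[
f(b_d+\gamma b_d)=f(\bo b_d)=f(b_{d-1}+\gamma b_{d-1}),
\qquad\text{for } 1\leq d\leq n-2.
\]
So $f(b_d+\gamma b_d)$ does not depend on $d$. It equals $1$ for $d=0$
by (a), and it equals $0$ for $d=n-2$ by (c). This is a contradiction.
\qed

\begin{rem}
Only the vanishing of homology with $\zz$-coefficients was used. This
form of the theorem appears in \cite{K2}.
\end{rem}

\section{The construction of the cochain.} \label{sect3}

\subsection{The cochain for one edge.} $\,$ \vspace{5pt}

Let $\sigma=(A,B)$ be a pair of disjoint subsets of $[n]$, and let
$j_1<\dots<j_{m+1}$ be the elements of $A\cup B$, where $m\geq 1$. Put
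$x_t:=1$ if $j_t\in A$, and $x_t:=0$ if $j_t\in B$. Computing in
$\zz$, set
\begin{equation}\label{eq:alpha}
\alpha(\sigma):=y_1\cdots y_m\,(x_m+x_{m+1}),
\qquad\text{where } y_t:=x_t+j_t+t.
\end{equation}
The last factor vanishes if $A$ or $B$ is empty. Otherwise $\sigma$ is
a cell of $\thom(K_2,K_n)$ of dimension $m-1$.

\begin{lm}\label{lm:alpha}
Every cell $\sigma$ of $\thom(K_2,K_n)$ satisfies
\begin{enumerate}
\item[(a)] $\alpha(\sigma+\tau\sigma)=1$, if $\dim\sigma=0$;
\item[(b)] $\alpha(\sigma+\tau\sigma)=\alpha(\bo\sigma)$, if
$\dim\sigma\geq 1$;
\item[(c)] if $\dim\sigma=n-2$, then $\alpha(\sigma)=1$ precisely for
$\sigma=([n-1],\{n\})$.
\end{enumerate}
\end{lm}

\pr Write $z:=x_m+x_{m+1}$, $\bar y_t:=y_t+1$, and
$P_t:=y_1\cdots y_t\,\bar y_{t+1}\cdots\bar y_m$, for $0\leq t\leq m$.
Since $\tau$ adds $1$ to every $x_t$, we have
\[
\alpha(\sigma+\tau\sigma)=(P_m+P_0)\,z.
\]

(a) Here $m=1$, $z=1$, and $P_1+P_0=y_1+\bar y_1=1$.

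(b) Here $m\geq 2$. Let $\sigma_t$ be $\sigma$ with $j_t$ deleted.
Since $\alpha$ vanishes on pairs with an empty set,
$\alpha(\bo\sigma)=\sum_{t=1}^{m+1}\alpha(\sigma_t)$. Deleting $j_t$
lowers the positions of all later elements by one, hence
\[
\alpha(\sigma_t)=y_1\cdots y_{t-1}\,\bar y_{t+1}\cdots\bar y_m\,z
=(P_{t-1}+P_t)\,z,\qquad\text{for } 1\leq t\leq m-1.
\]
The two remaining terms give
\begin{align*}
\alpha(\sigma_m)+\alpha(\sigma_{m+1})
&=y_1\cdots y_{m-1}\big((x_{m-1}+x_{m+1})+(x_{m-1}+x_m)\big)\\
&=(P_{m-1}+P_m)\,z.
\end{align*}
The total telescopes to $(P_0+P_m)\,z$.

(c) Here $j_t=t$ for all $t$, so
$\alpha(\sigma)=x_1\cdots x_{n-1}(x_{n-1}+x_n)$. \qed

\subsection{The sum over all edges of the cycle.}
$\,$ \vspace{5pt} \label{ss3.2}

\nin{\bf Proof of Theorem~\ref{thm:f}.}

\nin Set
\[
\Phi:=\sum_{v\in\dz_{2r+1}}\pi_v,\qquad f:=\alpha\circ\Phi.
\]
The map $\Phi$ commutes with $\bo$, and $\Phi\gamma=\tau\Phi$
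by~\eqref{eq:equiv}. In particular,
\begin{equation}\label{eq:sum}
f(\eta+\gamma\eta)=\alpha(\Phi\eta+\tau\Phi\eta).
\end{equation}

(a) If $\dim\eta=0$, then $\Phi\eta$ is a sum of $2r+1$ cells of
dimension $0$. By Lemma~\ref{lm:alpha}(a), the value
of~\eqref{eq:sum} is $2r+1$, which is odd.

(b) If $\dim\eta\geq 1$, then by Lemma~\ref{lm:alpha}(b), the value
of~\eqref{eq:sum} is
$\alpha(\bo\Phi\eta)=\alpha(\Phi\bo\eta)=f(\bo\eta)$.

(c) Let $\dim\eta=n-2$. Then $\pi_v\eta=([n-1],\{n\})$ if and only if
$\eta(v)=[n-1]$, because this list leaves only the color $n$ for the
vertex $v+1$. By Lemma~\ref{lm:alpha}(c),
\begin{equation}\label{eq:count}
f(\eta)=\big|\{v\in\dz_{2r+1}\,:\,\eta(v)=[n-1]\}\big| \bmod 2.
\end{equation}
The reflection only permutes the lists, so $f(\gamma\eta)=f(\eta)$.
\qed

\section{The vanishing of the powers of Stiefel-Whitney classes.}

For $G$ without loops, $\gamma$ acts freely on $\thom(C_{2r+1},G)$,
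since it swaps the disjoint lists at $r$ and $r+1$. Let
$\varpi_1(X)\in H^1(X/\zz;\zz)$ be the first Stiefel-Whitney class of
a free $\zz$-complex~$X$. The next statement was proved in \cite{BK}
for odd $n$, and was posed there for all $n$ as Conjecture~2.5. The
general case is due to Schultz~\cite{S1}.

\begin{crl}\label{crl:sw}
We have $\varpi_1^{n-2}(\thom(C_{2r+1},K_n))=0$, for all $r\geq 1$ and
$n\geq 2$.
\end{crl}

\pr For a complex $X$ with a free cellular involution $\gamma$,
identify the cochains of $X/\zz$ with the invariant cochains of $X$.
The transfer sequence
\begin{equation}\label{eq:transfer}
0\lra C^*(X/\zz;\zz)\lra C^*(X;\zz)
\xrightarrow{\,1+\gamma^*\,} C^*(X/\zz;\zz)\lra 0
\end{equation}
is exact, and its connecting homomorphism takes $\varpi_1^d(X)$ to
$\varpi_1^{d+1}(X)$. This is a standard property of double covers, see,
e.g., \cite[subsection 2.1]{S2}.

Take $X=\thom(C_{2r+1},K_n)$, let $f_d$ be the restriction of $f$ to
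the $d$-cells, and set $u_d:=f_d+\gamma^*f_d$. Theorem~\ref{thm:f} says
that $u_0=1$, that $u_{d+1}$ is the coboundary of $f_d$, and that
$u_{n-2}=0$. By the first two properties and induction, $u_d$
represents $\varpi_1^d(X)$ for every~$d$. The third one gives the claim.
\qed \vspace{5pt}

By naturality of $\varpi_1$, a loopless graph $G$ satisfies
$\chi(G)\geq k+4$ as soon as
$\varpi_1^{k+1}(\thom(C_{2r+1},G))\neq 0$. In particular, this holds
when $\thom(C_{2r+1},G)$ receives a $\zz$-map from the antipodal sphere
$S^{k+1}$. Thus both sharpenings in \cite[Remark 2.7]{BK} are covered,
for all~$k$.

\begin{rem}\label{rem:short}
Suppose that we take for granted, as in \cite{K1}, that
$\thom(K_2,K_n)$ is the antipodal $(n-2)$-sphere. Then
Corollary~\ref{crl:sw} follows from the summation alone, without
Lemma~\ref{lm:alpha}.
\end{rem}

\pr The chain map $\Phi$ is equivariant, so it induces a map of the
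sequences~\eqref{eq:transfer}. It preserves the class $1$, since $2r+1$
is odd, hence it preserves all powers of~$\varpi_1$. On $\rp^{n-2}$ the
class $\varpi_1^{n-2}$ is represented by the dual of any top cell, for
instance by $e+\tau^*e$, where $e$ is dual to $([n-1],\{n\})$. Now
$\Phi^*e$ is the $\gamma$-invariant count~\eqref{eq:count}, so
$\Phi^*(e+\tau^*e)=(1+\gamma^*)\Phi^*e=0$. \qed

\end{document}
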